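\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{mathtools,amssymb,enumitem}
\setlist[enumerate,1]{label=\upshape(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathrm{G}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\any}{\,\cdot\,}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\avg}{avg}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiterX{\inp}[2]{\langle}{\rangle}{#1,#2}
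\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The orbit space of a complete toric \( \G_2 \)-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the multi-moment map of a complete toric
  \( \G_2 \)-manifold induces a homeomorphism of the orbit space
  onto~\( \bR^4 \).
  Nothing is assumed about topology, curvature or volume growth.
  It follows that the trivalent graph of special orbits is embedded
  in~\( \bR^4 \) and determines the fundamental group.
  We also show that the restricted holonomy is~\( \G_2 \) precisely
  when the directions of the edges span~\( \bR^3 \), and that the
  metric is flat when the torus acts freely.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

For a complete hyperK\"ahler four-manifold with a tri-Hamiltonian
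circle action, the moment map identifies the orbit space
with~\( \bR^3 \).
This global fact is what turns the Gibbons-Hawking ansatz into a
classification.
It is due to Bielawski~\cite{Bielawski} for finite topological type
and to Swann~\cite{Swann} in general; see~\cite{Dancer-S} for higher
dimensions.

Madsen and Swann~\cite{MS} introduced the corresponding class in
dimension seven.
A toric \( \G_2 \)-manifold~\( M \) carries an action of~\( T^3 \)
with multi-moment maps \( \nu\colon M\to\bR^3 \) and
\( \mu\colon M\to\bR \).
Their main theorem says that \( (\nu,\mu) \) induces a \emph{local}
homeomorphism \( M/T^3\to\bR^4 \), and they checked by direct
calculation that it is a global one for the Bryant-Salamon metric
on~\( S^3\times\bR^4 \).
Infinitely many complete examples are now known~\cite{FHN1,FHN2}.
Their graphs of special orbits are studied in~\cite{DMS}, and
enhanced symmetry in~\cite{MS-large}.
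Yao and Zhou~\cite{Yao-Z} proved that a complete example whose orbits
have constant volume is flat.
To our knowledge, neither injectivity nor surjectivity has been
established in general, even for the product of a circle with a
Calabi-Yau three-fold.

We prove both.
Theorem~\ref{thm:main} states that \emph{for every complete toric
\( \G_2 \)-manifold, the map \( (\nu,\mu)\colon M/T^3\to\bR^4 \) is a
homeomorphism}.
It also describes the image of each metric ball as an ellipsoid, up to
absolute constants.
Completeness cannot be dropped, as one sees from the flat product of
\( T^3 \) with the universal cover of \( \bR^4\setminus\bR^2 \).

The hyperK\"ahler proofs use that the moment map is conformal on the
orbit space, so that a theorem of Schoen and Yau~\cite{Schoen-Y}
applies.
The multi-moment map is not conformal, and its distortion may be
unbounded, so a different method is needed.
In~\S\ref{sec:local}, we extract from the torsion-free condition some
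differential inequalities for the matrix~\( B \) of inner products of
the generating vector fields.
In~\S\ref{sec:balls}, these show that \( B \) is comparable to a
constant matrix on most of any metric ball.
We then use the entropy of the heat flow to restrict the rates
\( a_1,a_2,a_3 \) at which lengths in the torus grow with the radius:
essentially, \( \sum a_i^2\le\sum a_i \).

In~\S\ref{sec:global}, we study preimages of boxes with three sides of
order~\( s^{9/10} \) and one, in the \( \mu \)-direction, of
order~\( s \).
For this shape the growth restriction gives an estimate of Morrey type
for the multi-valued inverse of~\( (\nu,\mu) \).
The estimate is linear in the number of sheets.
It therefore first bounds that number, and then prevents any sheet
from escaping to infinity.

Finally, in~\S\ref{sec:consequences}, we read off the fundamental
group from the graph and show that the holonomy is all of~\( \G_2 \)
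exactly when the edge directions span~\( \bR^3 \).
At the other extreme, a free action forces the metric to be flat.
This extends the result of Yao and Zhou mentioned above.

\section{Toric \( \G_2 \)-manifolds: differential inequalities}
\label{sec:local}

We write \( a\lesssim b \) or \( a=O(b) \) for an inequality with an
absolute constant, independent of the manifold and of all choices, and
\( a\approx b \) if \( a\lesssim b\lesssim a \).
For symmetric matrices these are inequalities of quadratic forms.

\subsection{The local theory}

Let \( (M,\varphi) \) be a connected seven-manifold with a
torsion-free \( \G_2 \)-structure.
Then \( \varphi \) is parallel and the metric~\( g \) is Ricci-flat.
Suppose \( T^3 \) acts effectively, preserving~\( \varphi \).
We identify elements of its Lie algebra~\( \lt \) with the vector
fields they generate, and let \( U_1,U_2,U_3 \) be any real basis.
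Following~\cite{MS}, \( M \) is \emph{toric} if there is an invariant
map \( \Phi=(\nu,\mu)\colon M\to\bR^3\times\bR \) with
\begin{equation}
  \label{eq:mmm}
  d\nu_i=\varphi(U_j,U_k,\any),\quad (ijk)=(123),\qquad
  d\mu={*\varphi}(U_1,U_2,U_3,\any).
\end{equation}
Put
\begin{equation*}
  B_{ij}=g(U_i,U_j),\quad w=\sqrt{\det B},\quad M_0=\{w>0\},
\end{equation*}
and write \( X=M/T^3 \) and \( X_0=M_0/T^3 \).
Invariant functions on~\( M \) will also be regarded as functions
on~\( X \).
We need the following results, which are Lemmas 2.6 and~4.4,
Proposition~3.2 and Theorems 3.5 and~4.5 of~\cite{MS}, together with
the local models in~\cite[\S4.2]{MS}.

\begin{theorem}[Madsen and Swann]
  \label{thm:MS}
  Let \( M \) be a toric \( \G_2 \)-manifold.
  \begin{enumerate}
  \item The map \( \Phi\colon X\to\bR^4 \) is a local homeomorphism,
    and a local diffeomorphism on~\( X_0 \).
  \item Each non-trivial stabiliser acts on the tangent space as a
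    maximal torus of \( \SU(2) \) or~\( \SU(3) \).
    Thus \( M\setminus M_0 \) is a locally finite union of
    submanifolds of codimension four, and \( \Gamma=X\setminus X_0 \)
    is a trivalent graph.
    An edge whose stabiliser is generated by \( \sum u_iU_i \) is
    mapped into a line with direction~\( (u,0) \).
  \item On \( M_0 \), with \( \theta \) the connection form dual to
    the~\( U_i \),
    \begin{equation}
      \label{eq:metric}
      g=\theta^tB\theta+w^{-2}(d\nu^tB\,d\nu+d\mu^2).
    \end{equation}
    Write \( V=B^{-1} \), \( \partial_a=\partial/\partial\nu_a \) and
    \( L=\partial_\mu^2+\sum_{a,b}V_{ab}\partial_a\partial_b \).  Then
    \begin{equation}
      \label{eq:pde}
      \sum_a\partial_aV_{ai}=0,\qquad
      LV_{ij}=\sum_{a,b}\partial_bV_{ia}\,\partial_aV_{jb}.
    \end{equation}
  \end{enumerate}
\end{theorem}

From \eqref{eq:metric} and~\eqref{eq:pde}, the Laplacian on invariant
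functions is \( \Delta=w^2L \), and
\begin{equation}
  \label{eq:lengths}
  \abs{d\nu_i}=\abs{U_j\wedge U_k},\quad \abs{d\mu}=w,\quad
  \abs{\partial_i}=\abs{U_i}/w,\quad \abs{\partial_\mu}=1/w.
\end{equation}
There are two natural measures on~\( X \).
One is the pull-back~\( \lambda \) of Lebesgue measure by~\( \Phi \).
The other is \( m=w^{-2}\lambda \), a constant multiple of the
push-forward of the Riemannian volume.
Averages over subsets of~\( X \) are always taken with respect
to~\( m \).

\subsection{Subharmonic functions}

Let \( \tau_k \) be the logarithm of the leading \( k\times k \) minor
of~\( B \), so
\begin{equation*}
  \tau_0=0,\quad \tau_1=\log\abs{U_1}^2,\quad
  \tau_2=\tau_3+\log V_{33},\quad \tau_3=\log w^2.
\end{equation*}
On \( M_0 \), put \( \kappa=\abs{B^{-1/2}(\nabla B)B^{-1/2}} \).
This function does not depend on the basis of~\( \lt \).
It satisfies \( \abs{\nabla\tau_k}\lesssim\kappa \), and
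\( \abs{\nabla\log\abs U^2}\le\kappa \) for each non-zero
\( U\in\lt \).

\begin{lemma}
  \label{lem:sub}
  For any basis of \( \lt \), the following hold on~\( M_0 \):
  \begin{enumerate}
  \item\label{it:kato}
    \( \Delta\tau_1\ge\frac12\abs{\nabla\tau_1}^2 \),
    \( \Delta\tau_2\ge0 \) and
    \( \Delta\tau_3\ge\frac13\abs{\nabla\tau_3}^2 \);
  \item\label{it:energy}
    \( \Delta(\tau_1+\tau_2+\tau_3)\approx\kappa^2 \);
  \item\label{it:mixed}
    \( \Delta(2\tau_1+\tau_3)
    +\frac9{20}(4\abs{\nabla\tau_1}^2-\abs{\nabla\tau_3}^2)
    \gtrsim\abs{\nabla\tau_1}^2+\abs{\nabla\tau_3}^2 \);
  \item\label{it:nablaU} \( \abs{\nabla U}\lesssim\kappa\abs U \) for
    all \( U\in\lt \).
  \end{enumerate}
\end{lemma}

\begin{proof}
  A triangular change of basis alters each \( \tau_k \) by a constant,
  so we may assume \( V=1 \) at the point considered.
  There the coordinate vectors are orthonormal, \( \Delta=L \) and
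  \( \kappa=\abs{dV} \).
  Put \( W=\partial_\mu V \) and \( P^i_{ab}=\partial_aV_{bi} \).
  By~\eqref{eq:pde}, we have \( \tr P^i=0 \) and
  \( LV_{ii}=\tr(P^iP^i) \).  Hence
  \begin{equation}
    \label{eq:tau3}
    \Delta\tau_3=\abs W^2+\sum_i\bigl(\abs{P^i}^2-\tr(P^iP^i)\bigr)
    =\abs W^2+\sum_i\sum_{a<b}(P^i_{ab}-P^i_{ba})^2
  \end{equation}
  and
  \begin{equation}
    \label{eq:tau2}
    \Delta\tau_2
    =\Delta\tau_3+\tr(P^3P^3)-\sum_a(P^3_{a3})^2-W_{33}^2
    \ge\sum_a\sum_{b\le2}(P^3_{ab})^2.
  \end{equation}
  Writing \( P=P^1 \) and differentiating \( B=V^{-1} \) twice gives
  \begin{equation}
    \label{eq:tau1}
    \begin{split}
      \Delta\tau_1
      &=2\abs P^2-\tr(PP)-\sum_aP_{a1}^2+2\sum_jW_{1j}^2-W_{11}^2\\
      &=P_{22}^2+P_{33}^2
        +\sum_{a=2,3}\bigl((P_{a1}-P_{1a})^2+P_{1a}^2\bigr)\\
      &\qquad+(P_{23}-P_{32})^2+P_{23}^2+P_{32}^2
        +W_{11}^2+2W_{12}^2+2W_{13}^2.
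    \end{split}
  \end{equation}
  The first derivatives are \( \partial_\mu\tau_1=-W_{11} \),
  \( \partial_\mu\tau_3=-\tr W \), \( \partial_a\tau_1=-P_{a1} \) and,
  by the first equation of~\eqref{eq:pde},
  \( \partial_a\tau_3=-\sum_{b\ne a}(P^b_{ab}-P^b_{ba}) \).
  As \( P_{11}=-P_{22}-P_{33} \), we obtain
  \begin{equation*}
    \Delta\tau_1\ge\tfrac12\sum_a(\partial_a\tau_1)^2+W_{11}^2,\qquad
    \Delta\tau_3\ge\tfrac12\sum_a(\partial_a\tau_3)^2+\abs W^2.
  \end{equation*}
  This proves~\ref{it:kato}.
  It also bounds the left-hand side of~\ref{it:mixed} below by
  \begin{equation*}
    \sum_a\bigl((\partial_a\tau_1)^2
    +\tfrac1{20}(\partial_a\tau_3)^2\bigr)
    +S-\tfrac9{20}(\tr W)^2,\qquad
    S=\tfrac{24}5W_{11}^2+W_{22}^2+W_{33}^2.
  \end{equation*}
  By Cauchy-Schwarz, \( (\tr W)^2\le\frac{53}{24}S \).
  Since \( \frac9{20}\cdot\frac{53}{24}=\frac{477}{480}<1 \), we
  get~\ref{it:mixed}.

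  The \( \Delta\tau_k \) are non-negative quadratic forms in~\( dV \)
  with universal coefficients.
  For~\ref{it:energy} it thus suffices to show that \( dV=0 \) when
  all three vanish.
  In that case \eqref{eq:tau3} says that \( W=0 \) and
  \( \partial_aV_{bi} \) is totally symmetric.
  By~\eqref{eq:tau1}, the components with an index~\( 1 \) are zero.
  By~\eqref{eq:tau2}, so are those containing both \( 2 \)
  and~\( 3 \).
  The remaining two vanish because \( \tr P^2=0=\tr P^3 \).

  Finally, the Bochner formula gives
  \( 2\abs{\nabla U_1}^2=\Delta\abs{U_1}^2
  =\abs{U_1}^2(\Delta\tau_1+\abs{\nabla\tau_1}^2) \), which
  implies~\ref{it:nablaU}.
\end{proof}

By~\ref{it:kato}, the functions \( \abs U^{-1} \) and \( w^{-2/3} \)
are superharmonic where they are finite.
Their minima with any constant are therefore superharmonic on all
of~\( M \).

\section{Behaviour on metric balls}
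\label{sec:balls}

From now on \( M \) is complete.
We give \( X \) the quotient distance and write \( Q=Q(x,r) \) for its
open balls, with \( kQ=Q(x,kr) \).
These are relatively compact.

\subsection{Analysis on the orbit space}

For use in~\S\ref{sec:consequences}, let \( \hM \) be either \( M \)
or a Riemannian covering of it on which a quotient~\( G \) of the
vector group~\( \lt \) acts properly, lifting the torus action, with
\( \hM/G=X \).
Balls in \( \hM \) are written \( \cB(x,r) \).
As \( \hM \) is complete and Ricci-flat, we have the Bishop-Gromov
inequality and the following standard facts.
\begin{enumerate}[label=\upshape(\alph*)]
\item The \( L^1 \) Poincar\'e inequality holds on
  balls~\cite{Buser}.
\item For \( A,A'\subset\cB(x,r) \) and \( h\ge0 \), there is the
  segment inequality
  \begin{equation*}
    \int_{A\times A'}\int_{\gamma_{zz'}}h
    \lesssim r(\vol A+\vol A')\int_{\cB(x,2r)}h,
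  \end{equation*}
  where \( \gamma_{zz'} \) is a minimal geodesic from \( z \)
  to~\( z' \) \cite[Thm.~2.11]{CC}.
\item There are cut-off functions \( \eta \), equal to \( 1 \) on
  \( \cB(x,r) \) and supported in \( \cB(x,2r) \), with
  \( r\abs{\nabla\eta}+r^2\abs{\Delta\eta}\lesssim1 \)
  \cite[Thm.~6.33]{CC}.
\item The heat kernel has two-sided Gaussian bounds.
  Positive solutions of the heat equation satisfy
  \( \abs{\nabla\log u}^2-\partial_t\log u\le7/(2t) \) and the
  resulting Harnack inequality~\cite{Li-Y}.
\item For \( h\ge0 \) subharmonic,
  \( \sup_{\cB(x,r)}h\lesssim\avg_{\cB(x,2r)}h \) \cite{Li-S}.
  For \( h\ge0 \) superharmonic on~\( \hM \), the lower Gaussian bound
  gives the weak Harnack inequality
  \( \avg_{\cB(x,r)}h\lesssim\inf_{\cB(x,r)}h \).
\end{enumerate}

These pass to \( X \) by a familiar comparison of averages,
cf.~\cite{Kapovitch-W}.
Let \( k_r(z) \) be the Haar measure of
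\( \{\gamma\in G\mid d(\gamma z,x)<r\} \).
With a suitable normalisation,
\( \int_{\cB(x,r)}h=\int_Xk_rh\,dm \) for invariant \( h\ge0 \).
The function \( k_r \) vanishes outside \( Q(x,r) \), and on this ball
\( k_r\le k_{2r}(x)\le k_{3r} \) by the triangle inequality.  Thus
\begin{equation*}
  \int_{\cB(x,r)}h\le k_{2r}(x)\int_{Q(x,r)}h\,dm\le\int_{\cB(x,3r)}h.
\end{equation*}
Comparing with the case \( h=1 \) and using Bishop-Gromov, we find
\begin{equation}
  \label{eq:transfer}
  m(2Q)\lesssim m(Q),\qquad
  \avg_{\cB(x,r)}h\lesssim\avg_{Q(x,r)}h\lesssim\avg_{\cB(x,3r)}h.
\end{equation}
In particular, the maximal function
\( \cM h(x)=\sup_{\rho\le10}\avg_{Q(x,\rho)}\abs h \) is bounded from
\( L^2(11Q) \) to \( L^2(Q) \) for each unit ball~\( Q \),
see~\cite[Ch.~2]{Heinonen}.

As \( M\setminus M_0 \) has codimension four, a smooth invariant
function~\( h \) on~\( M_0 \) with
\( \abs{\nabla h}\in L^2_{\mathrm{loc}}(M) \) lies in
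\( W^{1,2}_{\mathrm{loc}}(M) \).
Summing the Poincar\'e inequality over dyadic radii then gives
\begin{equation}
  \label{eq:telescope}
  \avg_{Q(x,\rho)}\abs{h-h(x)}\lesssim\rho\,\cM\abs{\nabla h}(x),
  \qquad x\in X_0,\ \rho\le2.
\end{equation}

\subsection{The averaged orbit metric}

For a ball \( Q \) and \( U\in\lt \), define
\begin{equation*}
  B_Q=\avg_QB,\qquad w_Q=\sqrt{\det B_Q},\qquad
  \abs U_Q^2=\avg_Q\abs U^2.
\end{equation*}
We call \( Q \) \emph{normalised} if it has radius~\( 1 \) and
\( B_Q=1 \).
Any ball can be normalised by rescaling~\( \varphi \) and then
changing the basis of~\( \lt \).
This changes \( \Phi \) by a linear map that preserves the splitting
\( \bR^3\times\bR \).

\begin{lemma}
  \label{lem:cacc}
  Let \( F \) be \( w^{-2/3} \) or \( \abs U^2/w \), where
  \( 0\ne U\in\lt \).
  For each ball \( Q \) of radius~\( r \),
  \begin{equation*}
    r^2\avg_Q\kappa^2\lesssim1,\qquad
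    r^2\avg_Q\abs{\nabla F^{9/20}}^2\lesssim\avg_{2Q}F^{9/10}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Take \( U_1=U \), and let \( (\zeta,\psi,H) \) be one of the triples
  \begin{gather*}
    (\tau_1+\tau_2+\tau_3,\ 0,\ \kappa),\qquad
    (\tau_3,\ -\tfrac3{10}\tau_3,\ \abs{\nabla\tau_3}),\\
    (2\tau_1+\tau_3,\ \tfrac9{20}(2\tau_1-\tau_3),\
    \abs{\nabla\tau_1}+\abs{\nabla\tau_3}).
  \end{gather*}
  In the last two cases \( e^\psi=F^{9/10} \).
  We always have \( \abs{\nabla\zeta}+\abs{\nabla\psi}\lesssim H \),
  and Lemma~\ref{lem:sub} gives
  \( \Delta\zeta+\inp{\nabla\psi}{\nabla\zeta}\gtrsim H^2 \).
  Also \( \zeta \) tends to \( -\infty \) at \( M\setminus M_0 \).

  Let \( \eta \) be an \( r^{-1} \)-Lipschitz cut-off function for
  \( Q\subset2Q \).
  Let \( \chi \) be a smooth non-decreasing function of~\( \zeta \),
  equal to \( 0 \) for \( \zeta\le-k-1 \) and to \( 1 \) for
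  \( \zeta\ge-k \).
  Then \( \eta^2\chi \) has compact support in~\( M_0 \).
  On integrating by parts, the term containing \( \chi' \) has a
  favourable sign, so
  \begin{equation*}
    \int\eta^2\chi e^\psi H^2
    \lesssim-\int e^\psi\inp{\nabla(\eta^2\chi)}{\nabla\zeta}
    \lesssim\int\eta\chi e^\psi\abs{\nabla\eta}H.
  \end{equation*}
  Apply Cauchy-Schwarz and let \( k\to\infty \) to get
  \( \int\eta^2e^\psi H^2\lesssim\int e^\psi\abs{\nabla\eta}^2 \).
\end{proof}

\begin{proposition}
  \label{prop:harnack}
  For each ball \( Q \), we have \( B\lesssim B_Q \) on~\( Q \), and
  \begin{equation*}
    B_{2Q}\approx B_Q,\qquad \avg_Q\,(w_Q/w)^{2/3}\lesssim1.
  \end{equation*}
\end{proposition}

\begin{proof}
  Scale so that the radius is~\( 1 \).
  By Lemma~\ref{lem:cacc}, \( \cM\kappa\lesssim1 \) on a set
  \( A\subset Q\cap X_0 \) with \( m(A)\ge m(Q)/2 \).
  By~\eqref{eq:telescope}, each function \( \log\abs U^2 \) is within
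  \( O(1) \) of its average over~\( Q \) at every point of~\( A \).
  Fixing \( x_0\in A \), we thus have \( B\approx B(x_0) \)
  on~\( A \).
  The weak Harnack inequality gives
  \begin{equation*}
    \inf_{2Q}\abs U^{-1}\gtrsim\avg_{2Q}\abs U^{-1}
    \gtrsim\abs{U(x_0)}^{-1}.
  \end{equation*}
  So \( B\lesssim B(x_0) \) on \( 2Q \), and
  \( B_Q\approx B(x_0)\approx B_{2Q} \).
  Similarly, \( \avg_Qw^{-2/3}\lesssim w(x_0)^{-2/3} \).
\end{proof}

It follows that \( B_{Q'}\lesssim B_Q \) whenever \( Q'\subset Q \).
On \( Q \), the eigenvalues of \( B \) relative to~\( B_Q \) lie
between absolute multiples of \( (w/w_Q)^2 \) and~\( 1 \).  Hence
\begin{equation}
  \label{eq:bmo}
  \lambda(Q)\approx w_Q^2\,m(Q),\qquad
  \avg_Q\abs{\tau_k-\tau_k(B_Q)}\lesssim1.
\end{equation}

\subsection{Volumes of balls}

By the above, there is an absolute constant~\( K \) such that, in any
normalised ball, the points with \( \cM\kappa\le K \) and
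\( w\ge1/K \) make up at least half of the measure.
Call these points \emph{good}.
The next argument is in the spirit of the construction of bi-Lipschitz
charts in~\cite{CC3}.

\begin{lemma}
  \label{lem:good}
  There is an absolute constant \( \delta>0 \) with the following
  property.
  Suppose \( z\in\hM \) lies over a good point of a normalised
  ball~\( Q \), and that \( z'\in\hM \) has \( \Phi(z')=\Phi(z) \) and
  \( d(z,z')\le\delta \).
  Then \( z'=\exp(U)z \) for some \( U\in\lt \) with
  \( \abs U_Q\lesssim d(z,z') \).
\end{lemma}

\begin{proof}
  Let \( \rho=d(z,z')>0 \), let \( \varepsilon<1/4 \) be a constant to
  be chosen, and put \( \delta=\varepsilon^8 \).
  By \eqref{eq:telescope} for~\( \tau_3 \) and~\eqref{eq:transfer}, we
  have \( w\gtrsim1 \), and so \( B\approx1 \), on a subset~\( A \) of
  \( \cB(z,\varepsilon\rho) \) with at least half the volume.
  The segment inequality provides a unit speed minimal geodesic
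  \( \gamma\colon[0,l]\to\hM \) from \( A \) to
  \( \cB(z',\varepsilon\rho) \) with
  \( \int_\gamma\kappa\lesssim\varepsilon^{-7}\rho\le\varepsilon \).
  Note that \( l\approx\rho \).
  As \( \abs{\nabla\log\abs U^2}\le\kappa \), the geodesic stays
  over~\( X_0 \), with \( B\approx1 \), and \( B \) varies by
  \( O(\varepsilon) \) along it.

  By \eqref{eq:mmm} and Lemma~\ref{lem:sub}\ref{it:nablaU}, we have
  \( \abs{\nabla^2\Phi}\lesssim\kappa \) on~\( \gamma \), so
  \( (\Phi\circ\gamma)' \) varies by~\( O(\varepsilon) \).
  Since \( \abs{d\Phi}\lesssim1 \) over~\( 2Q \), the values of
  \( \Phi \) at the ends of~\( \gamma \) differ
  by~\( O(\varepsilon\rho) \).
  Therefore \( (\Phi\circ\gamma)'=O(\varepsilon) \), and the
  horizontal part of \( \gamma' \) is~\( O(\varepsilon) \).
  The products \( g(\gamma',U_i) \) are constant, as the \( U_i \) are
  Killing.
  Hence \( \gamma'=U+O(\varepsilon) \) for a fixed \( U\in\lt \) with
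  \( \abs U_Q\lesssim1 \).

  The curve \( \exp(-tU)\gamma(t) \) now has speed
  \( O(\varepsilon) \), so
  \( d(z,\exp(-lU)z')\lesssim\varepsilon\rho \).
  Choose \( \varepsilon \) so that this distance is at
  most~\( \rho/2 \).
  Repeating the argument with \( \exp(-lU)z' \) in place of~\( z' \)
  and summing a geometric series gives the result.
\end{proof}

For a compactly supported Lipschitz function \( \eta \) on~\( X \),
define
\begin{equation*}
  N_\eta(y)=\sum_{x\in\Phi^{-1}(y)}\eta(x),\qquad y\in\bR^4.
\end{equation*}
By Theorem~\ref{thm:MS}(i), the sum is finite and \( N_\eta \) is
continuous with compact support.
The horizontal vector fields \( w^2\partial_\mu=\nabla\mu \) and
\( w^2\partial_i=\sum_jB_{ij}\nabla\nu_j \) are smooth on all
of~\( M \), and they are divergence-free because
\( m=w^{-2}\lambda \).
Integration by parts on~\( M \) thus shows that
\( \partial N_\eta=N_{\partial\eta} \) weakly, for each coordinate
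field~\( \partial \).
So for open \( D\subset\bR^4 \),
\begin{equation}
  \label{eq:dN}
  \int_D\abs{\partial N_\eta}
  \le\Lip(\eta)\int_{\Phi^{-1}(D)\cap\{\eta\ne0\}}\abs\partial\,d\lambda.
\end{equation}

\begin{proposition}
  \label{prop:volume}
  Each ball \( Q \) of radius \( r \) has \( m(Q)\approx r^4w_Q \).
\end{proposition}

\begin{proof}
  The statement is unaffected by normalising~\( Q \).
  Cover \( Q \) by a bounded number of balls of radius~\( \delta/2 \).
  By Lemma~\ref{lem:good}, \( \Phi \) is injective on the good points
  in each.
  As \( \Phi(Q) \) has bounded diameter, the set of good points has
  bounded \( \lambda \)-measure.
  Hence \( m(Q)\lesssim1 \).

  Conversely, let \( \eta\ge0 \) be a \( 1 \)-Lipschitz cut-off
  function for \( Q\subset2Q \).
  Then \( N_\eta\ge1 \) on \( \Phi(Q) \), and
  \( w^2\abs\partial\lesssim1 \) on~\( 2Q \) by~\eqref{eq:lengths}.
  The Sobolev inequality on \( \bR^4 \) and~\eqref{eq:dN} give
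  \begin{equation*}
    m(Q)\approx\lambda(Q)\le\int N_\eta^{4/3}
    \lesssim\Bigl(\int\abs{dN_\eta}\Bigr)^{4/3}\lesssim m(Q)^{4/3},
  \end{equation*}
  so \( m(Q)\gtrsim1 \).
\end{proof}

\subsection{Growth exponents}

Suppose \( B_{Q(x,1)}\approx1 \).
For \( 0<\rho\le1/2 \), put \( \ell=\log(1/\rho) \) and write the
eigenvalues of \( B_{Q(x,\rho)} \) as \( \rho^{2a_i} \), with
\( a_1\ge a_2\ge a_3 \).
We call the \( a_i \) the \emph{exponents} of \( Q(x,\rho) \), and set
\( b=a_1+a_2+a_3 \), so \( w_{Q(x,\rho)}=\rho^b \).
An error \( O(1/\ell) \) in an exponent amounts to a bounded factor in
the corresponding power of~\( \rho \).

\begin{proposition}
  \label{prop:growth}
  For an absolute constant \( C \), the exponents satisfy
  \begin{equation*}
    a_i\ge-C/\ell,\qquad \sum_ia_i(a_i-1)\le C/\ell.
  \end{equation*}
\end{proposition}

\begin{proof}
  The first inequality is \( B_{Q(x,\rho)}\lesssim B_{Q(x,1)} \).
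  For the second, we may change the \( a_i \) by \( O(1/\ell) \) and
  assume that \( B_{Q(x,1)}=1 \) and that \( B_{Q(x,\rho)} \) is
  diagonal with entries~\( \rho^{2a_i} \).

  Let \( u_t \) be the heat kernel of \( M \) based on the
  orbit~\( x \), averaged over~\( T^3 \) and scaled so that
  \( u_t\,dm \) is a probability measure.
  Write \( \bE_t \) for integration against this measure,
  \( f=-\log u_t \) and \( Q_t=Q(x,\sqrt t) \).
  The upper Gaussian bound and~\eqref{eq:transfer} give
  \begin{equation*}
    \bE_t[h]\lesssim\sum_{j\ge0}\exp(-c4^j)\avg_{2^jQ_t}h,
    \qquad h\ge0,
  \end{equation*}
  with \( c>0 \) absolute.
  In particular, \( u_{t/2}\gtrsim1/m(Q_t) \) somewhere in a fixed
  multiple of~\( Q_t \), whilst \( u_{2t}\le1/m(Q_t) \) somewhere
  in~\( Q_t \).
  The Harnack inequality then shows that
  \( \abs{f-\log m(Q_t)}\lesssim1+d(x,\any)^2/t \).
  Using also \eqref{eq:bmo} and \( B_{2Q}\approx B_Q \), we get
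  \begin{equation}
    \label{eq:means}
    \bE_t[f]=\log m(Q_t)+O(1),\qquad
    \bE_t[\tau_k]=\tau_k(B_{Q_t})+O(1).
  \end{equation}
  Moreover \( \bE_t[\kappa^2]\lesssim1/t \), and integrating the
  Li-Yau inequality shows that \( I=\bE_t[\abs{\nabla f}^2] \) is at
  most~\( 7/(2t) \).

  We now use the identities behind Ni's entropy formula~\cite{Ni},
  \begin{equation*}
    (\partial_t-\Delta)(uf)=u\abs{\nabla f}^2,\qquad
    (\partial_t-\Delta)(u\abs{\nabla f}^2)=-2u\abs{\nabla^2f}^2.
  \end{equation*}
  Integrate these, and \( \tau_k(\partial_t-\Delta)u=0 \), over a
  compact time interval against the cut-off functions of~(c).
  By the bounds just obtained, the error terms vanish as the radius
  tends to infinity.
  So \( \bE_t[f] \), \( I \) and \( \bE_t[\tau_k] \) are locally
  absolutely continuous, and for almost all~\( t \),
  \begin{gather*}
    \frac d{dt}\bE_t[f]=I=\bE_t[\Delta f],\qquad
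    \frac{dI}{dt}=-2\bE_t[\abs{\nabla^2f}^2],\\
    \frac d{dt}\bE_t[\tau_k]=\bE_t[\inp{\nabla f}{\nabla\tau_k}].
  \end{gather*}

  The symmetry determines the vertical part of the Hessian.
  Indeed, \( f \) is invariant, so
  \( \nabla^2f(U,U)=\frac12\inp{\nabla f}{\nabla\abs U^2} \) for
  \( U\in\lt \).
  If \( E_1,E_2,E_3 \) is obtained from \( U_1,U_2,U_3 \) by
  Gram-Schmidt, this gives
  \( \nabla^2f(E_k,E_k)
  =\frac12\inp{\nabla f}{\nabla(\tau_k-\tau_{k-1})} \).
  Put \( t=e^{2\sigma} \) and
  \begin{equation*}
    \alpha_k=\frac12\frac d{d\sigma}\bE_t[\tau_k-\tau_{k-1}]
    =2t\,\bE_t[\nabla^2f(E_k,E_k)],\qquad
    \beta=2tI-\sum_k\alpha_k.
  \end{equation*}
  Then \( \beta/(2t) \) is the mean of the trace of \( \nabla^2f \) on
  the four-dimensional horizontal space.
  By Cauchy-Schwarz, the function \( J=2tI\in[0,7] \) satisfies
  \begin{equation*}
    \frac12\frac{dJ}{d\sigma}=J-4t^2\,\bE_t[\abs{\nabla^2f}^2]
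    \le J-\sum_k\alpha_k^2-\frac{\beta^2}4.
  \end{equation*}
  Since \( \beta-\beta^2/4\le4-\beta \), we conclude that
  \begin{equation}
    \label{eq:riccati}
    \sum_k\alpha_k(\alpha_k-1)\le4-\beta-\frac12\frac{dJ}{d\sigma}.
  \end{equation}

  Now \( \beta-4 \) is the \( \sigma \)-derivative of
  \( \bE_t[f-\frac12\tau_3]-4\sigma \), which is bounded by
  \eqref{eq:means} and Proposition~\ref{prop:volume}.
  So the right-hand side of~\eqref{eq:riccati} has mean
  \( O(1/\ell) \) over \( \sigma\in[-\ell,0] \).
  By~\eqref{eq:means}, the mean of \( \alpha_k \) over this interval
  is \( a_k+O(1/\ell) \).
  Jensen's inequality completes the proof.
\end{proof}

\begin{corollary}
  \label{cor:exponents}
  Up to errors \( O(1/\ell) \), we have \( a_3\ge0 \) and
  \begin{equation*}
    b\le3,\qquad b\le2+2a_3,\qquad a_1-a_3\le\frac{1+\sqrt2}2,\qquad
    a_1-\frac{1+b}{10}\le\frac{26}{25}.
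  \end{equation*}
\end{corollary}

\begin{proof}
  As \( a_i^2\ge2c_ia_i-c_i^2 \), we have
  \( \sum(2c_i-1)a_i\le\sum c_i^2+C/\ell \) for every
  \( c\in\bR^3 \).
  Take \( c \) to be \( (1,1,1) \), \( (1,1,0) \),
  \( (\frac{1+\sqrt2}2,\frac12,0) \) and
  \( (\frac75,\frac25,\frac25) \) in turn, using \( a_3\ge-C/\ell \)
  in the third case.
\end{proof}

\subsection{Integrability of the coordinate fields}

We can now control the lengths \( \abs{\partial_i} \) and
\( \abs{\partial_\mu} \) of~\eqref{eq:lengths}.

\begin{proposition}
  \label{prop:integrable}
  Put \( q_1=39/10 \) and \( q_2=49/15 \).
  For every ball \( Q \) and every \( U\in\lt \),
  \begin{equation*}
    \int_Q\Bigl(\frac{\abs U}w\Bigr)^{q_1}d\lambda
    \lesssim\Bigl(\frac{\abs U_Q}{w_Q}\Bigr)^{q_1}\lambda(Q),\qquad
    \int_Qw^{-q_2}\,d\lambda\lesssim w_Q^{-q_2}\lambda(Q).
  \end{equation*}
\end{proposition}

\begin{proof}
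  Let \( F \) be as in Lemma~\ref{lem:cacc}, and let \( F_Q \) be
  \( w_Q^{-2/3} \) or \( \abs U_Q^2/w_Q \) accordingly.
  We claim that if \( \avg_QF^{9/10}\lesssim F_Q^{9/10} \) for all
  balls, then
  \begin{equation}
    \label{eq:gain}
    \avg_QF^{19/10}\lesssim F_Q^{19/10}
  \end{equation}
  for all balls.
  We follow Hedberg's method~\cite{Hedberg}.
  Normalise \( Q \) and take \( \abs U_Q=1 \).
  For \( x\in Q \), the two choices of \( F_{Q(x,\rho)} \) are at most
  \( \rho^{-2b/3} \) and \( \rho^{2a_3-b} \).
  Both are \( O(\rho^{-2}) \) by Corollary~\ref{cor:exponents}.
  Lemma~\ref{lem:cacc} shows that \( h=F^{9/20} \) has
  \( \avg_{11Q}\abs{\nabla h}^2\lesssim1 \).
  By~\eqref{eq:telescope},
  \begin{equation*}
    h(x)\lesssim\rho^{-9/10}+\rho\,\cM\abs{\nabla h}(x),
    \qquad x\in Q\cap X_0,\ \rho\le1/2.
  \end{equation*}
  Optimising in \( \rho \) gives
  \( h\lesssim1+(\cM\abs{\nabla h})^{9/19} \).
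  Thus \( F^{19/10}\lesssim1+(\cM\abs{\nabla h})^2 \), and
  \eqref{eq:gain} follows.

  For \( F=w^{-2/3} \), the hypothesis of the claim holds by
  Proposition~\ref{prop:harnack}.
  So \( \avg_Q(w_Q/w)^{19/15}\lesssim1 \).
  As \( \abs U\lesssim\abs U_Q \) on~\( Q \), this gives the
  hypothesis for \( F=\abs U^2/w \) as well.
  It remains to use \( \lambda=w^2m \), \eqref{eq:bmo} and
  \begin{equation*}
    \abs U^{q_1}w^{2-q_1}=\abs U^{1/10}(\abs U^2/w)^{19/10},\qquad
    w^{2-q_2}=w^{-19/15}.
    \qedhere
  \end{equation*}
\end{proof}

\section{Global identification of the quotient}
\label{sec:global}

Until the end of~\S\ref{sec:sheets}, we fix a normalised
ball~\( Q(p,1) \).
Then \( B_{Q(x,1)}\approx1 \) for all \( x\in Q(p,4) \).

\subsection{Preimages of boxes}

For \( 0<s<1 \), put \( t=s^{9/10} \) and
\begin{equation*}
  D_s=(-t,t)^3\times(-s,s),\qquad D_s(y)=y+D_s.
\end{equation*}
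We measure the number of sheets of \( \Phi \) at scale~\( s \) by
\begin{equation*}
  n(s,R)=\sup_{y\in\bR^4}\frac{\lambda(A(y,s,R))}{\abs{D_s}},\qquad
  A(y,s,R)=\Phi^{-1}(D_s(y))\cap Q(p,R),
\end{equation*}
where \( \abs{D_s} \) is the Lebesgue measure.

\begin{lemma}
  \label{lem:key}
  There are absolute constants \( s_0>0 \) and
  \( 0<\varepsilon<1/5 \) such that, for \( s\le s_0 \), \( R\le4 \)
  and \( y\in\bR^4 \),
  \begin{equation*}
    \int_{A(y,s,R)}
    \Bigl(t\sum_i\abs{\partial_i}+s\abs{\partial_\mu}\Bigr)d\lambda
    \lesssim s^\varepsilon\abs{D_s}\,n(s,R+s^{1/5}).
  \end{equation*}
\end{lemma}

\begin{proof}
  Write \( A=A(y,s,R) \) and \( n=n(s,R+s^{1/5}) \).
  We cover \( A \) by balls whose images have about the same height as
  the box.
  For \( x\in A \), let \( \rho \) be the largest of the numbers
  \( 1,\frac12,\frac14,\dots \) with \( \rho\,w_{Q(x,\rho)}\le s \).
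  For \( s_0 \) small, \( \rho\le1/2 \).
  Let \( a_i \) be the exponents of \( Q=Q(x,\rho) \).
  As \( B_{2Q}\approx B_Q \), we have
  \begin{equation*}
    s\approx\rho^{1+b},\qquad t\approx\rho^{9(1+b)/10}.
  \end{equation*}
  Corollary~\ref{cor:exponents} gives
  \( s\lesssim\rho\lesssim s^{1/4} \), so we may assume
  \( \rho\le s^{1/5} \).

  Put \( z=a_1-(1+b)/10 \), and let \( H\ge1 \) be a power of two with
  \( H\approx\max\{1,\rho^{-z}\} \).
  By \eqref{eq:lengths} and Proposition~\ref{prop:harnack}, the
  oscillation of \( \mu \) on~\( Q \) is \( O(s) \), and that
  of~\( \nu \) is \( O(\rho^{1+a_2+a_3})=O(t\rho^{-z}) \).  Thus
  \begin{equation}
    \label{eq:wide}
    \Phi(Q)\subset y+(-CHt,CHt)^3\times(-Cs,Cs)
  \end{equation}
  for an absolute constant~\( C \).
  On the other hand, Proposition~\ref{prop:integrable} gives
  \begin{equation}
    \label{eq:local}
    \begin{gathered}
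      \int_{5Q}(t\abs{\partial_i})^{q_1}d\lambda
      \lesssim\rho^{q_1(1+a_3-(1+b)/10)}\lambda(Q),\\
      \int_{5Q}(s\abs{\partial_\mu})^{q_2}d\lambda
      \lesssim\rho^{q_2}\lambda(Q).
    \end{gathered}
  \end{equation}

  We claim that both exponents of \( \rho \) here are at least
  \( 3\max\{0,z\}+\frac1{200} \), up to \( O(1/\ell) \).
  This is clear for \( z\le0 \), since \( b\le3 \).
  For \( z>0 \), Corollary~\ref{cor:exponents} gives
  \( q_2-3z\ge\frac{49}{15}-\frac{78}{25}>\frac1{200} \) and
  \begin{equation*}
    \begin{split}
      q_1\Bigl(1+a_3-\frac{1+b}{10}\Bigr)-3z
      &=\frac{39}{10}-3(a_1-a_3)+\frac9{10}a_3-\frac9{100}(1+b)\\
      &\ge\frac{39}{10}-\frac{3(1+\sqrt2)}2-\frac{27}{100}
        +\frac{18}{25}a_3>\frac1{200}.
    \end{split}
  \end{equation*}
  So both integrals in~\eqref{eq:local} are
  \( O(s^{1/800}H^{-3}\lambda(Q)) \).

  By the Vitali covering lemma, there are disjoint balls \( Q_j \) of
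  this kind such that the \( 5Q_j \) cover~\( A \).
  The box in~\eqref{eq:wide} is covered by \( O(H^3) \) translates
  of~\( D_s \).
  Hence the \( Q_j \) with a given value of~\( H \) have total
  \( \lambda \)-measure \( O(H^3\abs{D_s}n) \).
  Only \( O(\log(1/s)) \) values of \( H \) occur, so
  \begin{equation*}
    \int_A(t\abs{\partial_i})^{q_1}d\lambda
    +\int_A(s\abs{\partial_\mu})^{q_2}d\lambda
    \lesssim s^{1/800}\log(1/s)\,\abs{D_s}\,n.
  \end{equation*}
  As \( \lambda(A)\le\abs{D_s}n \), H\"older's inequality gives the
  result with \( \varepsilon=1/4000 \).
\end{proof}

\subsection{Counting and following sheets}
\label{sec:sheets}

Let \( \eta \) be Lipschitz and zero outside \( Q(p,R) \), where
\( R\le4 \).
Combining the Euclidean Poincar\'e inequality on a box with
\eqref{eq:dN} and Lemma~\ref{lem:key}, we get
\begin{equation}
  \label{eq:campanato}
  \avg_{D_s(y)}\abs[\Big]{N_\eta-\avg_{D_s(y)}N_\eta}
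  \lesssim\Lip(\eta)\,s^\varepsilon\,n(s,R+s^{1/5}),\qquad s\le s_0.
\end{equation}
Put \( s_k=2^{-k}s_0 \), and decrease \( s_0 \) so that
\( \sum_{k\ge0}2s_k^{\varepsilon/2}\le1 \).

\begin{lemma}
  \label{lem:sheets}
  There are absolute constants \( n_0 \) and \( C_0 \) such that:
  \begin{enumerate}
  \item each fibre of \( \Phi \) has at most \( n_0 \) points in
    \( Q(p,2) \);
  \item if \( \eta \) is \( 1 \)-Lipschitz and zero outside
    \( Q(p,3/2) \), then
    \( \abs{N_\eta(y')-N_\eta(y)}\le C_0s^\varepsilon \) whenever
    \( y'\in D_s(y) \) and \( s\le s_0/4 \).
  \end{enumerate}
\end{lemma}

\begin{proof}
  For \( R\le3 \), take \( 0\le\eta\le1 \) equal to \( 1 \) on
  \( Q(p,R) \) and zero outside \( Q(p,R+s^{\varepsilon/2}) \), with
  \( \Lip(\eta)\le s^{-\varepsilon/2} \).
  Comparing the averages of \( N_\eta \) over \( D_{s/2}(y) \) and
  \( D_s(y) \) by means of~\eqref{eq:campanato} gives
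  \begin{equation*}
    n(s/2,R)\le(1+Cs^{\varepsilon/2})\,n(s,R+2s^{\varepsilon/2}).
  \end{equation*}
  The product of the factors \( 1+Cs_k^{\varepsilon/2} \) converges,
  so
  \begin{equation*}
    n(s_k,2)\lesssim n(s_0,3)\le\lambda(Q(p,3))/\abs{D_{s_0}}\lesssim1,
  \end{equation*}
  by Proposition~\ref{prop:volume}.
  Hence \( n(s,2)\le n_0 \) for all \( s\le s_0 \), with \( n_0 \)
  absolute.
  As \( \Phi \) is a local homeomorphism, a fibre with \( j \)~points
  in \( Q(p,2) \) forces \( n(s,2)\ge j \) for small~\( s \).
  This proves~(i).

  For \( \eta \) as in (ii), the right-hand side
  of~\eqref{eq:campanato} is now \( O(s^\varepsilon) \), and we may
  argue as in the lemmas of Morrey and Campanato.
  Summing over \( s,s/2,\dots \) shows that the continuous function
  \( N_\eta \) differs at~\( y \) from its average over \( D_s(y) \)
  by~\( O(s^\varepsilon) \), and similarly at~\( y' \).
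  Both boxes lie in \( D_{4s}(y) \), so one more use
  of~\eqref{eq:campanato} gives~(ii).
\end{proof}

\begin{proposition}
  \label{prop:lift}
  There is an absolute constant \( s_*>0 \) such that, for
  \( D=D_{s_*}(\Phi(p)) \), the component \( \Omega \) of
  \( \Phi^{-1}(D) \) through~\( p \) lies in \( Q(p,1) \) and is
  mapped homeomorphically onto~\( D \).
\end{proposition}

\begin{proof}
  Put \( r=1/(4n_0) \) and choose \( s_*\le s_0/4 \) with
  \( C_0s_*^\varepsilon<r \).
  Given \( x\in\Omega\cap Q(p,1) \), let
  \( \eta=\max\{0,r-d(x,\any)\} \).
  Then \( N_\eta(\Phi(x))\ge r \), so \( N_\eta(\Phi(p))>0 \) by
  Lemma~\ref{lem:sheets}(ii).
  Thus \( x \) is within distance \( r \) of one of the at most
  \( n_0 \) points of \( Q(p,2) \) that lie over~\( \Phi(p) \).
  The values of \( d(p,\any) \) on \( \Omega\cap Q(p,1) \) therefore
  form a set of measure at most \( 2rn_0=1/2 \).
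  As \( \Omega \) is connected, it must lie in \( Q(p,1) \).

  So \( \Omega \) is relatively compact in \( X \) and closed in
  \( \Phi^{-1}(D) \).
  Hence \( \Phi\colon\Omega\to D \) is a proper local homeomorphism,
  and thus a covering.
  Since \( D \) is convex, it is a homeomorphism.
\end{proof}

\subsection{Passing to large balls}

We now undo the normalisation and fix one basis of~\( \lt \).
To a ball \( Q \) of radius~\( r \), associate the ellipsoid
\begin{equation*}
  E(Q)=\{(\nu,\mu)\in\bR^4\mid\nu^tB_Q\nu+\mu^2<r^2w_Q^2\}.
\end{equation*}
The linear map induced by normalising \( Q \) takes \( E(Q) \) to the
unit ball.
Our estimates then combine to give the main result.

\begin{theorem}
  \label{thm:main}
  Let \( (M,\varphi) \) be a complete toric \( \G_2 \)-manifold.
  Then the multi-moment map induces a homeomorphism
  \begin{equation*}
    \Phi=(\nu,\mu)\colon M/T^3\longrightarrow\bR^4.
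  \end{equation*}
  Moreover, there are absolute constants \( c,C>0 \) such that every
  ball \( Q=Q(p,r) \) satisfies
  \begin{equation*}
    \Phi(p)+cE(Q)\subset\Phi(Q)\subset\Phi(p)+CE(Q).
  \end{equation*}
\end{theorem}

\begin{proof}
  The second inclusion holds because \( \abs{d\Phi}\lesssim1 \) on a
  normalised ball.
  By Proposition~\ref{prop:lift}, there is an open convex set
  \( D^r\supset\Phi(p)+cE(Q) \) such that the component \( \Omega^r \)
  of \( \Phi^{-1}(D^r) \) through~\( p \) lies in~\( Q \) and is
  mapped bijectively to~\( D^r \).
  This gives the first inclusion.

  Fix \( p \), and let \( \sigma_i^2 \) be the eigenvalues
  of~\( B_Q \).
  The semi-axes of \( E(Q) \) are \( r\sigma_j\sigma_k \),
  \( j<k \), and \( r\sigma_1\sigma_2\sigma_3 \).
  For \( r\ge1 \) we have \( B_Q\gtrsim B_{Q(p,1)} \), so they all
  tend to infinity with~\( r \).
  Thus each compact subset of \( \bR^4 \) lies in \( D^r \) for
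  large~\( r \), and \( \Phi \) is surjective.
  If \( \Phi(x)=\Phi(p) \), join \( p \) to \( x \) by a path.
  For large \( r \) its image lies in~\( D^r \), so the path lies
  in~\( \Omega^r \), and \( x=p \).
  As \( p \) is arbitrary, \( \Phi \) is a bijective local
  homeomorphism.
\end{proof}

\begin{remark}
  Lemma~\ref{lem:key} uses that \( \partial_\mu \) is everywhere
  orthogonal to the~\( \partial_i \), and that there are only three
  exponents.
  Neither holds for general toric \( \mathrm{Spin}(7) \)-manifolds
  \cite{MS-Spin7}, and we make no claim about those.
\end{remark}

\section{Consequences for topology and holonomy}
\label{sec:consequences}

By Theorem~\ref{thm:main}, we may regard \( \Gamma \) as a closed,
locally finite graph in~\( \bR^4 \) with straight edges.
Let \( \Lambda\subset\lt \) be the kernel of the exponential map.
Let \( \Lambda_\Gamma\leqslant\Lambda \) be generated by the primitive
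generators of the circle stabilisers, and write \( \lt_\Gamma \) for
its real span.
By Theorem~\ref{thm:MS}(ii), \( \lt_\Gamma \) is identified with the
span of the directions of the edges.

\subsection{The fundamental group}

\begin{proposition}
  \label{prop:pi1}
  For a complete toric \( \G_2 \)-manifold, the inclusion of a
  principal orbit induces an isomorphism
  \( \Lambda/\Lambda_\Gamma\cong\pi_1(M) \).
\end{proposition}

\begin{proof}
  By general position, \( \pi_1(M)=\pi_1(M_0) \) and
  \( X_0=\bR^4\setminus\Gamma \) is simply connected.
  Also \( \pi_2(X_0)=H_2(X_0) \) is generated by small spheres linking
  the edges, since any two-cycle bounds a chain in~\( \bR^4 \) that
  meets \( \Gamma \) transversally, away from the vertices.
  The bundle \( M_0\to X_0 \) gives an exact sequence
  \( \pi_2(X_0)\to\Lambda\to\pi_1(M_0)\to1 \).
  Over a linking sphere, this bundle reduces to the Hopf fibration for
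  the stabiliser of the edge.
  So the first map has image~\( \Lambda_\Gamma \).
\end{proof}

\subsection{Parallel vector fields}

If \( Z \) is an invariant vector field, then
\( \nabla_ZU_i=\nabla_{U_i}Z \).
Differentiating~\eqref{eq:mmm} along~\( Z \) and using the symmetry of
\( \nabla^2\Phi \), we get
\begin{equation}
  \label{eq:Z1}
  \abs{\nabla(d\Phi(Z))}\lesssim\abs{\nabla Z}
  \qquad\text{wherever } B\lesssim1.
\end{equation}
Similarly, as \( \nabla U \) is skew-symmetric,
\begin{equation}
  \label{eq:Z2}
  \abs{\nabla(g(Z,U))}\le2\abs U\abs{\nabla Z},\qquad U\in\lt.
\end{equation}

\begin{proposition}
  \label{prop:parallel}
  Let \( M \) be a complete toric \( \G_2 \)-manifold, and suppose
  \( \xi\in\lt^* \) annihilates~\( \lt_\Gamma \).
  Then there is a parallel \( Z\in\lt \) with \( g(Z,U)=\xi(U) \) for
  all \( U\in\lt \).
\end{proposition}

\begin{proof}
  By linearity we may assume \( \xi(\Lambda)=\bZ \).
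  By Proposition~\ref{prop:pi1}, \( \xi \) defines an infinite cyclic
  cover~\( \hM \).
  The group \( G=\lt/(\Lambda\cap\ker\xi) \) acts properly
  on~\( \hM \), with quotient~\( X \), and freely over~\( X_0 \).
  The form \( \xi \) descends to a homomorphism \( G\to\bR \).
  Fix \( x\in\hM \) over~\( X_0 \) and put \( Q_r=Q(x,r) \).
  Write \( \abs\xi_z \) and \( \abs\xi_Q \) for the norms dual to
  \( B(z) \) and~\( B_Q \).

  \emph{Step 1: a bounded Killing field.}
  Given \( 1\ne h\in G \), put \( r=Nd(x,hx) \), with \( N \) a large
  absolute integer.
  Choose \( z\in\cB(x,r) \) over a point that is good for~\( Q_r \),
  once this ball is normalised.
  The points \( h^jz \), \( 0\le j\le N \), lie in \( \cB(x,2r) \), so
  by Bishop-Gromov two of them are within distance~\( \delta r \).
  By Lemma~\ref{lem:good}, \( h^j=\exp U \) for some \( j\ge1 \) and
  some \( U \) with \( \abs U_{Q_r}\lesssim r \).  Hence
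  \begin{equation}
    \label{eq:displacement}
    \abs{\xi(h)}\lesssim\abs\xi_{Q_r}\,d(x,hx)
    \lesssim\abs\xi_x\,d(x,hx).
  \end{equation}
  So \( \alpha=\sup_{h\ne1}\abs{\xi(h)}/d(x,hx) \) is finite and
  positive.

  Now take \( h=\exp(tU) \), with \( \xi(U)=1 \) and \( t\to\infty \).
  Then \( t/\alpha\le d(x,hx)\le t\abs{U(x)} \), and
  \eqref{eq:displacement} bounds \( \abs\xi_{Q_r} \) away from zero
  for arbitrarily large~\( r \).
  By Proposition~\ref{prop:harnack}, the non-decreasing function
  \begin{equation*}
    \beta_r=\min\bigl\{\sup\nolimits_{Q_r}\abs U\bigm|
    U\in\lt,\ \xi(U)=1\bigr\}
  \end{equation*}
  therefore has a finite limit~\( \beta \).
  A limit point of minimisers is a field \( U_0\in\lt \) with
  \( \xi(U_0)=1 \) and \( \sup_M\abs{U_0}=\beta \).

  \emph{Step 2: a harmonic function.}
  The function \( f_0(z)=\inf_{h}(\xi(h)+\alpha\,d(z,hx)) \) is finite
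  and \( \alpha \)-Lipschitz, with \( f_0(hz)=f_0(z)+\xi(h) \).
  The heat semigroup \( P_t \) preserves these properties.
  The function \( T^{-1}\int_0^TP_tf_0\,dt \) has Laplacian
  \( (P_Tf_0-f_0)/T=O(\alpha T^{-1/2}) \).
  Subtracting constants and letting \( T\to\infty \) along a
  subsequence, we get an \( \alpha \)-Lipschitz harmonic
  function~\( f \) with \( f(hz)=f(z)+\xi(h) \).
  Its gradient is invariant, \( df(U)=\xi(U) \) for \( U\in\lt \), and
  \( \sup\abs{\nabla f}=\alpha \) by the definition of~\( \alpha \).

  We next argue as in~\cite{CCM}.
  For a bounded subharmonic function~\( k \), the weak Harnack
  inequality gives \( \avg_{\cB(x,r)}(\sup k-k)\to0 \) as
  \( r\to\infty \).
  Testing against the cut-off functions of~(c) then gives
  \( r^2\avg_{\cB(x,r)}\Delta k\to0 \).
  By the Bochner formula this applies to \( \abs{\nabla f}^2 \) and
  \( \abs{U_0}^2 \), so
  \begin{equation}
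    \label{eq:asymptotic}
    \avg_{Q_r}\bigl((\alpha^2-\abs{\nabla f}^2)+(\beta^2-\abs{U_0}^2)
    +r^2\abs{\nabla^2f}^2+r^2\abs{\nabla U_0}^2\bigr)\longrightarrow0.
  \end{equation}

  \emph{Step 3: \( \alpha\beta=1 \).}
  We compute the limit of \( \abs\xi_z \) in two ways.
  Convergence in measure refers to the probability measures
  \( m/m(Q_r) \) on~\( Q_r \), as \( r\to\infty \).
  For each~\( r \), use a basis of \( \lt \) with \( B_{Q_r}=1 \) and
  the corresponding~\( \Phi \).
  By Proposition~\ref{prop:harnack}, \( B \) is bounded on any fixed
  multiple of~\( Q_r \), and \( B^{-1} \) is bounded in measure.

  By \eqref{eq:Z1}, \eqref{eq:asymptotic} and the Poincar\'e
  inequality, there are \( v_r\in\bR^4 \) with
  \( \avg_{4Q_r}\abs{d\Phi(\nabla f)-v_r}\to0 \).
  Taking powers of elements that almost attain~\( \alpha \), we find
  \( h_r\in G \) with \( d(x,h_rx)\le r \) and
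  \( \xi(h_r)=\alpha r+o(r) \).
  The segment inequality gives a unit speed minimal
  geodesic~\( \gamma \), with ends at distance \( o(r) \) from \( x \)
  and~\( h_rx \), such that
  \( \int_\gamma\abs{d\Phi(\nabla f)-v_r}=o(r) \).
  Along it \( f \) increases by \( \alpha r+o(r) \), so its length is
  \( l=r+o(r) \) and
  \begin{equation*}
    \int_\gamma\abs{\nabla f-\alpha\gamma'}^2
    \le2\alpha^2l-2\alpha\int_\gamma df=o(r).
  \end{equation*}
  Therefore \( lv_r=\alpha\int_\gamma d\Phi+o(r) \).
  This is \( o(r) \), because \( \Phi(h_rx)=\Phi(x) \).
  So \( v_r\to0 \), and the horizontal part of \( \nabla f \) tends to
  zero in measure.
  The vertical part has norm \( \abs\xi_z \).
  Hence \( \abs\xi_z\to\alpha \) in measure.

  Next let \( U\in\ker\xi \), depending on~\( r \), have
  \( \abs U_{Q_r}=1 \).
  By \eqref{eq:Z2} and~\eqref{eq:asymptotic}, there are constants
  \( c_r \) with \( \avg_{2Q_r}\abs{g(U_0,U)-c_r}\to0 \).
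  For \( \abs s\le1 \), we have on \( 2Q_r \) that
  \begin{equation*}
    \abs{U_0+sU}^2-(\beta^2+2sc_r+Cs^2)\le2\abs{g(U_0,U)-c_r}.
  \end{equation*}
  The left-hand side is subharmonic.
  Applying the mean value inequality to its positive part gives
  \( \beta_r^2\le\beta^2+2sc_r+Cs^2+o(1) \), uniformly in~\( s \).
  As \( \beta_r\to\beta \), this forces \( c_r\to0 \).
  So the \( B(z) \)-orthogonal projection of \( U_0 \) to
  \( \ker\xi \) tends to zero in measure.
  The \( B(z) \)-distance from \( U_0 \) to \( \ker\xi \) is
  \( 1/\abs\xi_z \).
  Hence \( \abs\xi_z\to1/\beta \) in measure, and
  \( \alpha\beta=1 \).

  Finally, at every point
  \( 1=df(U_0)\le\abs{\nabla f}\abs{U_0}\le\alpha\beta=1 \).
  So \( \abs{U_0} \) is constant and \( \nabla f=\alpha^2U_0 \).
  This field is both Killing and a gradient, hence parallel, and we
  take \( Z=\alpha^2U_0 \).
\end{proof}

\begin{theorem}
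  \label{thm:holonomy}
  Let \( M \) be a complete toric \( \G_2 \)-manifold, and let
  \( k=\dim\lt_\Gamma \) be the dimension of the span of the edge
  directions.
  Then \( b_1(M)=3-k \), and:
  \begin{enumerate}
  \item if \( k=0 \), that is, if the action is free, then \( M \) is
    a flat product \( T^3\times\bR^4 \);
  \item if \( k=1 \) or \( 2 \), the holonomy is contained in
    \( \SU(k+1) \);
  \item if \( k=3 \), the restricted holonomy is equal to~\( \G_2 \).
  \end{enumerate}
\end{theorem}

\begin{proof}
  The value of \( b_1(M) \) follows from Proposition~\ref{prop:pi1}.
  Proposition~\ref{prop:parallel} supplies \( 3-k \) independent
  parallel fields in~\( \lt \), which gives~(ii).
  If \( k=0 \), then \( B \) is constant and \( \theta \) is a flat
  connection over~\( \bR^4 \), so (i) follows from~\eqref{eq:metric}.

  Suppose \( k=3 \).
  Then \( \pi_1(M) \) is finite, so a finite cover of \( T^3 \) acts
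  on the universal cover of~\( M \).
  If the restricted holonomy is not~\( \G_2 \), it is trivial,
  \( \SU(2) \) or~\( \SU(3) \) \cite[\S10.2]{Joyce}.
  The parallel vector fields on the universal cover then form a space
  of odd dimension, so the torus fixes a non-zero one,~\( Z \).
  By \eqref{eq:Z1} and~\eqref{eq:Z2}, both \( d\Phi(Z) \) and
  \( g(Z,U) \) are constant.
  As \( \lt \) is spanned by fields with zeros, \( Z \) is orthogonal
  to the orbits.
  Over an edge, \eqref{eq:mmm} shows that \( d\Phi \) takes values in
  the direction of that edge.
  There are non-parallel edges, so \( d\Phi(Z)=0 \).
  Thus \( Z=0 \) over~\( X_0 \), a contradiction.
\end{proof}

\begin{remark}
  In particular, the graph of a complete example with full holonomy is
  never contained in an affine plane.
  The planarity mentioned in \cite[Remark~5.1]{MS} therefore cannot
  hold in this sense for the whole graph.
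\end{remark}

\subsection{Related geometries}

Applying Theorem~\ref{thm:main} to a product \( S^1\times N \), as set
up in \cite[\S5.1.1]{MS}, gives the corresponding statement in
dimension six.

\begin{corollary}
  Let \( (N,\omega,\Psi) \) be a complete connected Calabi-Yau
  three-fold with an effective action of~\( T^2 \), generated by
  \( U_1,U_2 \) and preserving the K\"ahler form~\( \omega \) and the
  parallel volume form~\( \Psi \).
  Suppose \( \omega(U_1,\any) \), \( \omega(U_2,\any) \) and
  \( \Psi(U_1,U_2,\any) \) have invariant primitives.
  Then these induce a homeomorphism
  \( N/T^2\to\bR^2\times\mathbb C \).  \qed
\end{corollary}

Lastly, one may dispense with the existence of the multi-moment maps.
This is the setting of~\cite{Yao-Z}, where flatness is proved when the
orbits have constant volume.
That hypothesis implies that the action is free.

\begin{corollary}
  Suppose \( T^3 \) acts effectively on a complete connected
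  torsion-free \( \G_2 \)-manifold~\( M \), preserving~\( \varphi \),
  with \( \varphi(U_1,U_2,U_3)=0 \).
  Then \( M/T^3 \) is homeomorphic to \( \bR^4/\Pi \) for a discrete
  group \( \Pi \) of translations.
  If the action is free, then \( M \) is flat.
\end{corollary}

\begin{proof}
  The right-hand sides of \eqref{eq:mmm} are closed invariant
  one-forms that vanish on the orbits.
  Let \( \Pi\subset\bR^4 \) be their group of periods and
  \( M'\to M \) the associated covering, with deck group~\( \Pi \).
  The torus action lifts and makes \( M' \) a complete toric
  \( \G_2 \)-manifold.
  Theorem~\ref{thm:main} identifies \( M'/T^3 \) with~\( \bR^4 \), on
  which \( \Pi \) acts by translations.
  The one-forms are exact on an invariant tube around any orbit, so
  the tube lifts to disjoint invariant copies permuted freely
  by~\( \Pi \).
  Hence \( \Pi \) is discrete.
  The last claim is Theorem~\ref{thm:holonomy}(i) for~\( M' \).
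\end{proof}

\end{document}
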